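\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

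\title{On Series Representations of Tau Functions\\ of Arbitrary Fuchsian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The determinant and series representations of the Fuji--Suzuki--Tsuda tau function due to Gavrylenko, Iorgov and Lisovyy require semi-degenerate residues and generic monodromy. We remove both assumptions. After an elementary normalization, the tau function of any Fuchsian system is the Fredholm determinant of a scalar gamma function kernel, and a limit of explicit finite sums of residues. For generic monodromy these are partial sums of a Nekrasov type series in which some couplings equal~$1$. The sums converge as they stand if, at each finite nonzero pole, the real parts of the exponents differ by less than~$2$. The constant $2$ is optimal, and an explicit convergence factor covers the remaining cases.

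\medskip\noindent
\emph{Key words:} isomonodromic deformations; tau functions; Fredholm determinants; Nekrasov sums
\end{abstract}

\section{Introduction}

The aim of this paper is to extend the known series for the tau function of the Fuji--Suzuki--Tsuda system, FST$_N$ for short, to all solutions of the Schlesinger equations. The FST$_N$ system \cite{FS,Tsuda} governs isomonodromic deformations of rank $N$ Fuchsian systems with four poles, two of which have residues of rank one. Gavrylenko, Iorgov and Lisovyy \cite[Theorem~4.2]{GIL} wrote its tau function as a Fredholm determinant with a matrix hypergeometric kernel. They expanded this determinant over Maya diagrams, allowed any number of rank one poles, and identified the terms with Nekrasov functions. For $N=2$ one recovers the Painlev\'e~VI series of \cite{GIL12,GL}.

These results rest on two assumptions.
\begin{itemize}\itemsep=0pt
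\item \emph{Semi-degeneracy.} All residues but two have rank one. The determinants of \cite{GL,CGL} do not need this, but their kernels involve solutions of 3-point systems, which are in general not hypergeometric. The shape of the series for general residues was conjectured in \cite{Gav}, with undetermined coefficients. In the physics literature, general 3-point building blocks have been proposed as limits of five-dimensional partition functions \cite{MP,CPT}.
\item \emph{Genericity.} The monodromies along the cutting circles have simple spectra, disjoint from those of their neighbours. This excludes logarithmic solutions, among others. Determinants for general monodromy were constructed in \cite{Palmer,Bertola}, but they do not come with a combinatorial expansion.
\end{itemize}

We drop both. In Section~\ref{sec2} each local monodromy is factored into pseudo-reflections, from which we build two explicit triangular matrices $G^\pm(x)$. Section~\ref{sec3} shows that they describe the Mellin transform of the linear system. In Section~\ref{sec4} we deduce that the tau function is the determinant of a scalar kernel with entries $G^\pm_{ij}(x)/(x-y)$. The residues may have any rank and Jordan type and may be resonant, and the monodromy may be reducible.

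The main result is the series representation of Section~\ref{sec5}. Keeping the first $L$ poles of each gamma function sequence gives a finite sum $\Delta_L$. Theorem~\ref{thmser} states that, up to an explicit monomial, the tau function equals $\lim\Delta_L$ when the spread $\delta$ of the local exponents is less than $2$. It is natural to hope that this holds for all $\delta$. That is false (Proposition~\ref{propsharp}), but the theorem covers all $\delta$ once a simple convergence factor is inserted.

In Section~\ref{sec6} we compute $\Delta_L$ in product form for generic monodromy. A pole of rank $r$ then acts as $r$ coinciding poles of rank one, so that $r-1$ instanton couplings are equal to $1$. Results giving a positive radius of convergence for Nekrasov sums, such as \cite{LeFloch}, do not reach this point.

Several ideas are borrowed. Trading a general puncture for simple ones is familiar from \cite{Gaiotto}, and regularity at coalescing eigenvalues from \cite{CDG}. The difference equation and its connection matrix belong to Birkhoff's theory \cite{Birkhoff,Krichever}, and our loop integrals are Mellin analogs of those in \cite{BJL}. The resolvent is found by the method of \cite{IIKS}, whose discrete version is due to Borodin \cite{Borodin}. The differentiation of the determinant follows Widom's argument as presented in \cite{CGL}.

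\section{Fuchsian system and monodromy data}\label{sec2}

Consider the $N\times N$ system
\begin{gather}\label{sys}
\partial_z\Phi=A(z)\Phi,\qquad A(z)=\sum_{k=0}^n\frac{A_k}{z-z_k},\qquad z_0=0,\qquad A_\infty=-\sum_{k=0}^nA_k .
\end{gather}
This is the transpose of the convention of \cite{GIL}, which does not affect the tau function. The Schlesinger equations express the flatness of $\dd-\sum_kA_k\,\dd\ln(z-z_k)$, and the tau function \cite{JMU} is defined by
\begin{gather*}
\partial_{z_k}\ln\tau=H_k:=\sum_{l\neq k}\frac{\Tr A_kA_l}{z_k-z_l},\qquad k=1,\dots,n .
\end{gather*}
Every local solution continues meromorphically, and $\tau$ holomorphically, to the universal covering of the configuration space \cite{Miwa,Malgrange}. We put $z_k=\ee^{\zeta_k}$ and fix a branch of a solution on the convex domain
\begin{gather*}
\Omega=\{\bz\in\Cb^n\colon \Re\zeta_1<\dots<\Re\zeta_n\}.
\end{gather*}
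Throughout, the system is normalized as follows:
\begin{itemize}\itemsep=0pt
\item[(N1)] none of $A_1,\dots,A_n$ has a nonzero integer eigenvalue;
\item[(N2)] no two elements of $\Spec A_0\cup\Spec(-A_\infty)$ differ by a nonzero integer.
\end{itemize}

\begin{Remark}\label{remnorm}
Every solution can be normalized in this way. If $A_0$ and $A_\infty$ are non-resonant, it suffices to add generic scalars to $A_1,\dots,A_n$. Otherwise one first moves all poles into $\Cb^*$ by a M\"obius transformation, so that $A_0=A_\infty=0$. Both operations multiply $\tau$ by explicit powers of linear functions of the positions of the poles.
\end{Remark}

We read off the monodromy near a point of
\begin{gather*}
\Omega_0=\{\bz\in\Omega\colon \Im\zeta_1>\dots>\Im\zeta_n>\Im\zeta_1-2\pi\}
\end{gather*}
at which the solution is holomorphic. Let $\Phi$ be a horizontal fundamental matrix of the flat connection. Regard it as a function of $\zeta=\ln z$ on the plane cut along the rays $\zeta_k+2\pi\ii\Zb+\mathbb R_{\ge0}$, and define $M_0$ by $\Phi(\zeta+2\pi\ii)=\Phi(\zeta)M_0$. By Levelt's theorem \cite{Levelt}, near $\zeta_k$ we have
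\begin{gather}\label{levelt}
\Phi=\Psi_k(s)\,s^{S_k}s^{B_k}C_k,\qquad s=\zeta-\zeta_k,\qquad 0<\arg s<2\pi .
\end{gather}
Here $\Psi_k$ is holomorphic and invertible at $0$, $S_k$ is diagonal, and $B_k$ is strictly lower triangular, with $(B_k)_{\alpha\beta}=0$ unless $(S_k)_{\alpha\alpha}-(S_k)_{\beta\beta}\in\Zb_{\ge0}$. In the coordinates $(s,\bz)$ the $\dd\zeta_l$-components of the connection are holomorphic at $s=0$. Hence $S_k$, $B_k$, $C_k$, as well as $M_0$, can be taken independent of $\bz$. The monodromy around $\zeta_k$ is $M_k=C_k^{-1}\ee^{2\pi\ii S_k}\ee^{2\pi\ii B_k}C_k$, and $M_0M_1\cdots M_n$ has the eigenvalues of $\ee^{-2\pi\ii A_\infty}$.

Let $I_k$ be the set of indices of the nonzero columns of $S_k+B_k$, and let $r_k=|I_k|$. If $B_k$ is in Jordan form on the zero exponents, then $r_k$ is the rank of $A_k$. To each $\alpha\in I_k$ attach a column, a row and a number:
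\begin{gather*}
u=(M_k-1)C_k^{-1}e_\alpha,\qquad v=e_\alpha^TC_k,\qquad \Lambda=(S_k)_{\alpha\alpha}.
\end{gather*}
Order these triples first by $k$ and then by $\alpha$, and call them $(u_j,v_j,\Lambda_j)$, $j=1,\dots,m$. Write $k(j)$ for the pole to which $j$ belongs and $m_k=r_1+\dots+r_k$. If $k(i)=k(j)=k$, then $v_iu_j$ is an entry of $\ee^{2\pi\ii S_k}\ee^{2\pi\ii B_k}-1$. Therefore $v_ju_j=\ee^{2\pi\ii\Lambda_j}-1$ and, for $i\neq j$ belonging to the same pole,
\begin{gather}\label{orth}
v_iu_j=0\quad\text{unless}\quad i>j\ \text{ and }\ \Lambda_i-\Lambda_j\in\Zb_{\ge0}.
\end{gather}
In particular, $M_k=1+\sum_{k(j)=k}u_jv_j$ is the ordered product of the pseudo-reflections $R_j=1+u_jv_j$ with $k(j)=k$. Set
\begin{gather*}
P_j=M_0R_1\cdots R_j,\qquad \lambda=\ee^{2\pi\ii x},\qquad \rho_j=(\lambda-P_j)^{-1},\qquad d_j=\frac{\det(\lambda-P_j)}{\det(\lambda-P_{j-1})}.
\end{gather*}
Since $P_j-P_{j-1}=P_{j-1}u_jv_j$, we have
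\begin{gather}\label{dj}
d_j=1-v_j\rho_{j-1}P_{j-1}u_j,\qquad v_j\rho_{j-1}=d_j\,v_j\rho_j,\qquad d_j^{-1}=1+v_j\rho_jP_{j-1}u_j .
\end{gather}

For each number which is an eigenvalue of some $P_j$, choose one representation $\ee^{2\pi\ii\sigma}$. By (N2) we may require that the eigenvalues of $A_0$ and $-A_\infty$ be among the chosen $\sigma$. Let $\cX^+$ be the union of the sequences $\sigma+\Zb_{\ge1}$ and $\cX^-$ that of the sequences $\sigma-\Zb_{\ge0}$. These two sets are disjoint. Denote by $\sigma_j^{(1)},\dots,\sigma_j^{(N)}$ the exponents of $P_j$, with multiplicities, and by $|\sigma_j|$ their sum. The numbers
\begin{gather*}
\kappa_j=\Tr A_0+\Lambda_1+\dots+\Lambda_j-|\sigma_j|
\end{gather*}
are integers, and $\kappa_0=\kappa_m=0$. For each $j$ choose $|\kappa_j|$ auxiliary points $a\notin\cX^+\cup\cX^-$, all distinct, and let $f_j(x)=\prod(x-a)^{\operatorname{sgn}\kappa_j}$ be the product over them. The set of all auxiliary points is denoted by $\cA$. For generic monodromy it can be made empty.

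Define
\begin{gather}
\gamma_j^+(x)=\ee^{x\zeta_{k(j)}}\frac{f_j(x)}{f_{j-1}(x)}\prod_{\alpha=1}^N\frac{\Gamma\big(x-\sigma_{j-1}^{(\alpha)}\big)}{\Gamma\big(x-\sigma_j^{(\alpha)}\big)},\nonumber\\
\gamma_j^-(x)=\frac{\gamma_j^+(x)}{d_j}=\ee^{x\zeta_{k(j)}+\pi\ii(|\sigma_{j-1}|-|\sigma_j|)}\frac{f_j(x)}{f_{j-1}(x)}\prod_{\alpha=1}^N\frac{\Gamma\big(1-x+\sigma_j^{(\alpha)}\big)}{\Gamma\big(1-x+\sigma_{j-1}^{(\alpha)}\big)},\label{gamma}
\end{gather}
and $\gamma^\pm=\diag(\gamma_j^\pm)$. The zeros and poles of $\gamma_j^\pm$ lie in $\cX^\mp\cup\cA$. By Stirling's formula, for $|\arg x|<\pi$ and $|\arg x+\pi|<\pi$ respectively,
\begin{gather}\label{stirling}
\gamma_j^\pm(x)\simeq\ee^{x\zeta_{k(j)}}x^{\Lambda_j}\,\frac{f_j(x)x^{-\kappa_j}}{f_{j-1}(x)x^{-\kappa_{j-1}}}\left(1+\frac{Q_{j-1}-Q_j}{x}+\cdots\right),\qquad Q_j=\frac12\sum_\alpha\sigma_j^{(\alpha)}\big(\sigma_j^{(\alpha)}+1\big).
\end{gather}
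Our basic objects are the lower unipotent $m\times m$ matrix $G^+$ and the upper unipotent matrix $G^-$ with entries
\begin{gather}\label{G}
G^+_{ij}(x)=\frac{\gamma_j^+}{\gamma_i^+}\,v_i\rho_{i-1}P_{j-1}u_j\quad(i>j),\qquad
G^-_{ij}(x)=-\frac{\gamma_j^-}{\gamma_i^-}\,\lambda\,v_i\rho_iu_j\quad(i<j).
\end{gather}
Finally, define the \emph{spread} of the exponents by
\begin{gather*}
\delta=\max\{\Re(\Lambda_i-\Lambda_j)\colon k(i)=k(j)\}.
\end{gather*}
Let $\ell_j$ be $\Re\Lambda_j$ minus a constant depending only on $k(j)$, chosen so that $|\ell_j|\le\delta/2$. All estimates below are locally uniform in $\bz$.

\begin{Lemma}\label{lemG}
Let $x\to\infty$ with $\pm\Re x\ge0$, at a distance from $\cX^+\cup\cX^-$ bounded below.
\begin{enumerate}\itemsep=0pt
\item If $i\neq j$ and $k(i)=k(j)$, then $|G^\pm_{ij}|\lesssim|x|^{\ell_j-\ell_i}\big(\ee^{-2\pi|\Im x|}+\epsilon_{ij}\big)$. Here $\epsilon_{ij}=1$ if $i>j$ and $\ell_i\ge\ell_j$, and $\epsilon_{ij}=0$ otherwise.
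\item If $k(i)\neq k(j)$ and $\bz\in\Omega$, then $G^\pm_{ij}$ decays exponentially in some sector $|\arg(\pm x)|\le\varphi$ with $\varphi>0$. For $\bz\in\Omega_0$ one may take $\varphi=\pi/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The periodic factor in $G^+_{ij}$ is $O(\min(1,|\lambda|^{-1}))$, and that in $G^-_{ij}$ is $O(\min(1,|\lambda|))$. Together with \eqref{stirling} this gives part~2. Now let $k(i)=k(j)$. As $\lambda\to0$, the first factor equals $-v_i(R_j\cdots R_{i-1})^{-1}u_j+O(\lambda)$. By \eqref{orth} the constant term vanishes unless $\Lambda_i-\Lambda_j\in\Zb_{\ge0}$. As $\lambda\to\infty$, the second factor equals $-v_iu_j+O(\lambda^{-1})$, and $v_iu_j=0$ because $i<j$.
\end{proof}

\section{Mellin transform}\label{sec3}

In this section $\bz\in\Omega_0$ is a point at which \eqref{levelt} holds. Put $Z=\diag(z_{k(j)})$ and $S=\diag(\Lambda_j)$. Let $B$ be the direct sum of the $I_k\times I_k$ submatrices of the $B_k$, and let $E_k$ be the projector of $\Cb^m$ on the coordinates with $k(j)=k$.

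\begin{Lemma}\label{lemY}
There are meromorphic $m\times m$ matrices $Y^\pm(x)$, holomorphic and invertible outside $\cX^\mp$, such that
\begin{gather}\label{asy}
Y^\pm(x)\simeq\hat Y(x)\,x^{-S}x^{-B}Z^{-x},\qquad \hat Y(x)=1+\hat Y_1x^{-1}+\hat Y_2x^{-2}+\cdots,
\end{gather}
in sectors slightly larger than $|\arg x|\le\frac\pi2$ and $|\arg x+\pi|\le\frac\pi2$, respectively. The formal series $\hat Y$ is the same for both signs, and
\begin{gather}\label{ham}
\Tr E_k\hat Y_1=z_kH_k+\tfrac12\Tr A_k(A_k+1).
\end{gather}
\end{Lemma}

\begin{proof}
Let $B_k^0$ be the value of $s^{S_k}B_ks^{-S_k}$ at $s=0$, so that $A_k=\Psi_k(0)(S_k+B_k^0)\Psi_k(0)^{-1}$. Let $\varpi_k\colon\Cb^N\to\Cb^{I_k}$ be the coordinate projection. The matrices $S_k$, $B_k$, $B^0_k$ vanish on its kernel, so $\varpi_k$ intertwines them with their $I_k\times I_k$ submatrices. Denote the submatrix of $S_k+B_k^0$ by $\Theta_k$. Hankel's integral, with $\arg s$ running from $0$ to $2\pi$, is
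\begin{gather*}
g(c)=\oint\ee^{-s}s^{c-1}\dd s=\frac{2\pi\ii\,\ee^{\pi\ii c}}{\Gamma(1-c)} ,
\end{gather*}
and $g(\Theta_k)$ is invertible by (N1). Put
\begin{gather*}
U_k=\Psi_k(0)(S_k+B_k^0)\varpi_k^T\,g(\Theta_k),\qquad V_k=g(\Theta_k)^{-1}\varpi_k\Psi_k(0)^{-1}.
\end{gather*}
Then $U_kV_k=A_k$ and $V_kU_k=\Theta_k$. Assemble these blocks into an $N\times m$ matrix $U$ and an $m\times N$ matrix $V$. With $\chi=(1-Z\ee^{-\zeta})^{-1}V\Phi$, the system \eqref{sys} reads $\partial_\zeta\Phi=A_0\Phi+U\chi$.

Let $J_k^\pm(x)=\oint\ee^{-x\zeta}\chi\,\dd\zeta$, taken anticlockwise around the ray $\zeta_k\pm\mathbb R_{\ge0}$. We use the branch $0<\arg s<2\pi$ for $J_k^+$ and $\pi<\arg s<3\pi$ for $J_k^-$. The integrals converge when $\pm\Re x$ is large. For $\alpha\notin I_k$ the column $\chi C_k^{-1}e_\alpha$ is holomorphic at $\zeta_k$, because $\varpi_ke_\alpha=0$. Hence
\begin{gather}\label{JY}
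J_k^\pm=\sum_{k(j)=k}Y_j^\pm v_j
\end{gather}
for uniquely determined columns $Y_j^\pm$. We let $Y^\pm=(Y_1^\pm,\dots,Y_m^\pm)$. Integration by parts gives
\begin{gather}\label{diff}
ZY^\pm(x+1)=T(x)Y^\pm(x),\qquad T=1-V(x-A_0)^{-1}U,\qquad T^{-1}=1+V(x+A_\infty)^{-1}U .
\end{gather}

The loops can be tilted slightly without meeting other poles, so Watson's lemma applies in the stated sectors. Expand $\chi$ at $\zeta_k$ by \eqref{levelt}. The terms of the expansion give the integrals
\begin{gather*}
\oint\ee^{-xs}s^{p-1}s^{S_k}s^{B_k}\dd s=x^{-p}\big(x^{-S_k}F_px^{S_k}\big)x^{-S_k}x^{-B_k},\qquad F_p=\oint\ee^{-s}s^{p-1}s^{S_k}s^{B_k}\dd s,\qquad p\ge0 ,
\end{gather*}
for both signs. The bracket is a polynomial in $x^{-1}$, whose constant term for $p=0$ is $g(S_k+B_k^0)$. Since $V_k\Psi_k(0)g(S_k+B_k^0)=\varpi_k$, we obtain \eqref{asy}. In particular $Y^\pm$ is invertible when $\pm\Re x$ is large, and \eqref{diff} continues it as claimed.

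Substitute \eqref{asy} into \eqref{diff}. This gives $Z\hat Y(x+1)Z^{-1}D(x)=T(x)\hat Y(x)$, where
\begin{gather*}
D(x)=(x+1)^{-S}(1+x^{-1})^{-B}x^S=1-x^{-1}\textstyle\bigoplus_k\Theta_k+\cdots
\end{gather*}
is block diagonal and triangular, with diagonal entries $(1+x^{-1})^{-\Lambda_j}$. At order $x^{-1}$ we find the blocks $(\hat Y_1)_{lk}=z_kV_lU_k/(z_k-z_l)$ for $l\neq k$. At order $x^{-2}$, the trace of the $k$th diagonal block gives
\begin{gather*}
\Tr(\hat Y_1)_{kk}=\tfrac12\Tr\Theta_k(\Theta_k+1)+\Tr V_kA_0U_k+\sum_{1\le l\le n,\ l\neq k}\Tr V_kU_l(\hat Y_1)_{lk},
\end{gather*}
which is \eqref{ham}.
\end{proof}

\begin{Lemma}\label{lemfac}
There is a meromorphic matrix $Y(x)$ such that
\begin{gather}\label{fac}
YG^+=Y^+\gamma^+,\qquad YG^-=Y^-\gamma^- .
\end{gather}
It is holomorphic and invertible outside $\cX^+\cup\cX^-\cup\cA$. Near $\cA$ it equals a holomorphic invertible matrix multiplied on the right by $\diag(f_j/f_{j-1})$.
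\end{Lemma}

\begin{proof}
Choose horizontal lines $\mathcal L_0,\dots,\mathcal L_n$ such that $\zeta_k$ lies between $\mathcal L_{k-1}$ and $\mathcal L_k$ and $\mathcal L_0=\mathcal L_n+2\pi\ii$. Let $W^{(k)}(x)$ be the integral of $\ee^{-x\zeta}\chi\,\dd\zeta$ along $\mathcal L_k$ from left to right. Each half of it is defined by meromorphic continuation in $x$, using the expansions of $\chi$ at $z=0$ and $z=\infty$. By Cauchy's theorem,
\begin{gather*}
J_k^+=W^{(k)}-W^{(k-1)},\qquad J_k^-=W^{(k)}-W^{(k-1)}M_k,\qquad \lambda W^{(0)}=W^{(n)}M_0 .
\end{gather*}
Put $W_j=W^{(0)}+\sum_{i\le j}Y_i^+v_i$, so that $W_{m_k}=W^{(k)}$. The rows $v_j$ belonging to one pole are independent. Therefore \eqref{JY} and \eqref{orth} turn these relations into
\begin{gather}\label{W}
W_j-W_{j-1}=Y_j^+v_j,\qquad \lambda W_0=W_mM_0,\qquad Y_j^-=Y_j^+-W_{j-1}u_j .
\end{gather}
Define a matrix $X$ with columns $X_j$ by the triangular system
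\begin{gather}\label{X}
Y_j^+=X_j+\sum_{i\ge j}X_i\,v_i\rho_iP_{j-1}u_j ,
\end{gather}
whose diagonal coefficients are $d_j^{-1}$ by \eqref{dj}. The first two relations in \eqref{W} determine the $W_j$ uniquely when $\lambda\notin\Spec M_0$. Substitution shows that their solution is
\begin{gather*}
W_j=\lambda\sum_{i\le j}X_i\,v_i\rho_i+\sum_{i>j}X_i\,v_i\rho_iP_j .
\end{gather*}
The third relation then becomes $Y_j^-=X_j-\lambda\sum_{i<j}X_i\,v_i\rho_iu_j$. For $Y=X\gamma^-$ this is the second formula in \eqref{fac}. The first one follows from \eqref{X}, because $v_i\rho_i/\gamma_i^-=v_i\rho_{i-1}/\gamma_i^+$ by \eqref{dj}. The remaining claims hold since $X$ is holomorphic and invertible outside $\cX^+\cup\cX^-$.
\end{proof}

\section{Fredholm determinant representation}\label{sec4}

For each sign choose domains $\cD_0^\pm\supset\cD_1^\pm\supset\dots\supset\cD_{2m}^\pm\supset\cX^\pm$, bounded by pairwise disjoint piecewise smooth simple curves. We require that the closures of $\cD_0^+$ and $\cD_0^-$ be disjoint and avoid $\cA$. Outside a large disc, $\cD_l^\pm$ must be the sector $|\arg(\pm x)|<\varphi_l$, where $\varphi>\varphi_0>\dots>\varphi_{2m}>0$ and $\varphi\le\pi/2$ is as in Lemma~\ref{lemG}. The domains with $l>m$ are needed in Section~\ref{sec5}. Put
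\begin{gather*}
\cC_i^+=\partial\cD_i^+,\qquad \cC_i^-=\partial\cD_{m+1-i}^-,\qquad i=1,\dots,m,
\end{gather*}
oriented with the domain on the left. Let $\Sigma$ be the union of these contours and $\cA$. Its measure $\dd\mu$ is $\dd x/2\pi\ii$ on the contours and the counting measure on $\cA$.

A point $y\in\cC_i^\pm$ has \emph{type} $[y]=i$. An auxiliary point $a$ occurring in $f_j$ has two labels: $([a],[a]')=(j,j+1)$ if $\kappa_j>0$, and $([a],[a]')=(j+1,j)$ if $\kappa_j<0$. By Lemma~\ref{lemfac}, column $[a]$ of $Y$ vanishes at $a$, column $[a]'$ has a simple pole, and the other columns are regular. Define a scalar kernel on $\Sigma$ by
\begin{gather}\label{K}
K(x,y)=\begin{cases}
G^\pm_{ij}(x)/(x-y),&x\in\cC_i^\pm,\quad [y]=j\neq i,\\
1/(x-y),&x\in\cA,\quad [y]=[x]',\\
1,&x=y\in\cA,\\
0,&\text{otherwise}.
\end{cases}
\end{gather}
It depends only on $\bz$ and the monodromy data. We write $\jp x=1+|x|$.

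\begin{Lemma}\label{lemdet}
The series
\begin{gather}\label{fred}
\Delta=\det(1-K)=\sum_{p\ge0}\frac{(-1)^p}{p!}\int_{\Sigma^p}\det\big[K(x_b,x_c)\big]_{b,c=1}^p\,\dd\mu^{\otimes p}
\end{gather}
converges absolutely, does not depend on the choice of the domains, and is holomorphic on $\Omega$.
\end{Lemma}

\begin{proof}
Let $\varepsilon>0$ be small. We shall use two choices of exponents $\vartheta_j\in(0,1)$:
\begin{gather}\label{theta}
\vartheta_j=\tfrac12-j\varepsilon\quad\text{(any $\delta$)},\qquad\qquad \vartheta_j=\tfrac12(1+\ell_j)-j\varepsilon\quad\text{(if $\delta<2$)}.
\end{gather}
Put $\mathsf a_j(x)=\jp x^{\vartheta_j}$, $\mathsf b_j(y)=\jp y^{1-\vartheta_j}$ and $\mathsf b(y)=\mathsf b_{[y]}(y)$. For points on different contours $|x-y|\gtrsim\jp x+\jp y$, and hence
\begin{gather}\label{ab}
\mathsf a_j(x)\,\mathsf b_j(y)\lesssim|x-y| .
\end{gather}
It follows that
\begin{gather}\label{Kbound}
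|K(x,y)|\lesssim F(x)\,\frac{\mathsf b(x)}{\mathsf b(y)},\qquad F(x)=\sum_{j\neq i}\frac{|G^\pm_{ij}(x)|}{\mathsf a_j(x)\mathsf b_i(x)}\quad\text{on }\cC_i^\pm,\qquad F=1\quad\text{on }\cA .
\end{gather}
The terms with $\epsilon_{ij}=1$ in Lemma~\ref{lemG} contribute $\jp x^{\ell_j-\ell_i+\vartheta_i-\vartheta_j-1}\le\jp x^{-1-\varepsilon}$ to $F$, and all other terms decay exponentially. So $F\lesssim\jp x^{-1-\varepsilon}$. By Hadamard's inequality the $p$th term of \eqref{fred} is at most $c^pp^{p/2}/p!$ for some constant $c$. Independence of the domains follows from Cauchy's theorem in each term, if the innermost contours are shrunk first.
\end{proof}

By \eqref{Kbound}, conjugation by $\mathsf b$ turns $K$ into a bounded kernel on a space of finite measure. The classical Fredholm theorems therefore apply to the operator $s\mapsto sK=\int s(x)K(x,\cdot)\,\dd\mu(x)$ on functions with $|s|\lesssim1/\mathsf b$.

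Now let $\bz$ be as in Section~\ref{sec3}. Define $\cY=Y^\pm\gamma^\pm$ in $\cD_0^\pm$, and $\cY=Y$ in the region $\cD^0$ between these two domains. The matrix $\cY$ is holomorphic and invertible in $\cD_0^\pm$. The entries of $x^{-S}x^{\mp B}x^S$ are $O(\ln^m|x|)$. By \eqref{stirling}, \eqref{asy} and Lemma~\ref{lemG}, the same bound holds for $\cY^{\pm1}$, and for $Y$ outside $\cD_{2m}^+\cup\cD_{2m}^-$.

\begin{Lemma}\label{lemgreen}
Suppose that $x\in\cC_i^+$ and $j<i$, or $x\in\cC_i^-$ and $j>i$, or $x\in\cD^0\setminus\cA$ and $j$ is arbitrary. Let
\begin{gather*}
\eta(y)=\frac{e_j^T\cY(x)^{-1}Y(y)}{x-y}.
\end{gather*}
Define $s_{x,j}(y)=\eta_{[y]}(y)$ on the contours and $s_{x,j}(a)=-\Res_a\eta_{[a]'}$ on $\cA$. Then $|s_{x,j}|\lesssim1/\mathsf b$ and
\begin{gather}\label{green}
s_{x,j}(y)-(s_{x,j}K)(y)=\frac{\delta_{j,[y]}}{x-y},\qquad y\in\Sigma .
\end{gather}
\end{Lemma}

\begin{proof}
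For $x\in\cC_i^+$ the residue of $\eta$ at $x$ is $-e_j^TG^+(x)^{-1}$. So $\eta_l$ can have a pole at $x$ only if $l\le j$, and then $x$ lies inside $\cC_l^+$. The case $x\in\cC_i^-$ is symmetric. Since $\eta(y)=O(|y|^{-1}\ln^m|y|)$, the bound on $s_{x,j}$ follows.

For $y\in\cD^0$ we claim that
\begin{gather}\label{cauchy}
\eta_l(y)=\frac{\delta_{jl}}{x-y}+\sum_{\pm}\sum_{l'\neq l}\int_{\cC_{l'}^\pm}\frac{\eta_{l'}(x')G^\pm_{l'l}(x')}{x'-y}\frac{\dd x'}{2\pi\ii}+\sum_{[a]'=l}\frac{s_{x,j}(a)}{a-y}.
\end{gather}
By the first paragraph, each contour can be moved out to $\partial\cD_0^\pm$. There the sum of the numerators is $(\eta G^\pm)_l-\eta_l$. By \eqref{fac}, $\eta G^\pm=e_j^T\cY(x)^{-1}\cY(x')/(x-x')$ in $\cD_0^\pm$. This term contributes $-\delta_{jl}/(x-y)$ if $x\in\cD_0^\pm$, and $0$ otherwise. By Cauchy's formula in $\cD^0$, the terms $-\eta_l$ together contribute $\eta_l(y)$ minus its polar parts in $\cD^0$. These polar parts are the last sum in \eqref{cauchy} and, if $x\in\cD^0$, the function $\delta_{jl}/(x-y)$. This proves the claim.

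Both sides of \eqref{cauchy} continue analytically to $y\in\cC_l^\pm$, which gives \eqref{green} on the contours. For $y=a\in\cA$ take $l=[a]$ and use $\eta_l(a)=0$ and $K(a,a)=1$.
\end{proof}

\begin{Theorem}\label{thmdet}
The tau function of every solution of the Schlesinger equations normalized by {\rm(N1)} and {\rm(N2)} is given on $\Omega$ by
\begin{gather}\label{tau}
\tau=\operatorname{const}\cdot\prod_{k=1}^nz_k^{\nu_k}\cdot\det(1-K),\qquad \nu_k=Q_{m_k}-Q_{m_{k-1}}-\tfrac12\Tr A_k(A_k+1),
\end{gather}
where $K$ is defined by \eqref{gamma}, \eqref{G}, \eqref{K}, and $Q_j$ by \eqref{stirling}.
\end{Theorem}

\begin{proof}
By analytic continuation it suffices to work on the open subset of $\Omega_0$ where Section~\ref{sec3} applies.

We first show that $\Delta\neq0$ there. Otherwise there is a function $h\neq0$ with $|h(x)|\lesssim\jp x^{-1-\varepsilon}\mathsf b(x)$ and $h(x)=\int K(x,y)h(y)\,\dd\mu(y)$. Integrating \eqref{green} against $h$ gives
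\begin{gather*}
\int_{[y]=j}\frac{h(y)\,\dd\mu(y)}{x-y}=0
\end{gather*}
for all pairs $(x,j)$ in Lemma~\ref{lemgreen}. Taking $x$ on the contours, we get $h(x)=\int K(x,y)h(y)\,\dd\mu(y)=0$ there. Taking $x\in\cD^0$, we then get $h=0$ on $\cA$, a contradiction.

Write $E=E_k$ and denote $\partial/\partial\zeta_k$ by a dot and $\partial/\partial x$ by a prime. We have $\dot G^\pm=x(G^\pm E-EG^\pm)$. This matrix involves only entries with $k(i)\neq k(j)$, so it decays exponentially. By \eqref{green}, for $x\in\cC_i^\pm$ the row $\dot K(x,\cdot)(1-K)^{-1}$ equals $\sum_j\dot G^\pm_{ij}(x)s_{x,j}$. Moreover $s_{x,j}(x)=-(\cY^{-1}Y')_{ji}$. Fredholm's formula $\dot\Delta/\Delta=-\Tr\dot K(1-K)^{-1}$ thus gives, after moving the contours outwards,
\begin{gather*}
\frac{\dot\Delta}{\Delta}=\sum_\pm\int_{\partial\cD_0^\pm}\Tr\big(\dot G^\pm(YG^\pm)^{-1}Y'\big)\frac{\dd x}{2\pi\ii}.
\end{gather*}
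The matrix $(G^\pm)^{-1}(G^\pm)'$ is strictly triangular. Hence the integrand is the jump, inside minus outside, of the piecewise meromorphic function
\begin{gather*}
\omega(x)=x\Tr\big(E\cY^{-1}\cY'\big).
\end{gather*}
By Cauchy's theorem in the three domains,
\begin{gather}\label{res}
\frac{\dot\Delta}{\Delta}=\sum_{a\in\cA}\Res_a\omega-\lim_{R\to\infty}\oint_{|x|=R}\omega\,\frac{\dd x}{2\pi\ii}.
\end{gather}
Write $f_{m_k}/f_{m_{k-1}}=\prod_a(x-a)^{n_a}$. Then $\Res_a\omega=n_aa$ by Lemma~\ref{lemfac}. The unipotent matrix $x^{-S}x^{-B}x^S$ commutes with $E$ and so drops out of $\omega$. Consequently \eqref{stirling} and \eqref{asy} yield, in $\cD_0^\pm$,
\begin{gather*}
\omega(x)=-\frac1x\Big(\Tr E\hat Y_1+Q_{m_{k-1}}-Q_{m_k}-\sum_an_aa\Big)+O\big(x^{-2}\big).
\end{gather*}
The same holds in $\cD^0$. Indeed, there $\omega=x\Tr\big((G^\pm)^{-1}EG^\pm(Y^\pm\gamma^\pm)^{-1}(Y^\pm\gamma^\pm)'\big)$, and the difference $(G^\pm)^{-1}EG^\pm-E$ is exponentially small for $\pm\Re x\ge0$. Now \eqref{res} and \eqref{ham} give $\dot\Delta/\Delta=z_kH_k-\nu_k$.
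\end{proof}

\begin{Remark}\label{remfst}
For FST$_N$ take $n=m=2$, $z_1=t$, $z_2=1$. Let $\theta_0^{(\alpha)}$ and $\theta_\infty^{(\alpha)}$ be the eigenvalues of $A_0$ and $A_\infty$, and write $M_t=R_1$, $\sigma=\sigma_1$, $f=f_1$. Only the contours $\cC_2^+$ and $\cC_1^-$ contribute, with
\begin{gather*}
G^+_{21}=t^xf^2\prod_\alpha\frac{\Gamma\big(x-\theta_0^{(\alpha)}\big)\Gamma\big(x+\theta_\infty^{(\alpha)}\big)}{\Gamma\big(x-\sigma^{(\alpha)}\big)^2}\;v_2(\lambda-M_0M_t)^{-1}M_0u_1,\\
G^-_{12}=-\frac{\ee^{\pi\ii(\Lambda_1-\Lambda_2)}}{t^xf^2}\prod_\alpha\frac{\Gamma\big(1-x+\theta_0^{(\alpha)}\big)\Gamma\big(1-x-\theta_\infty^{(\alpha)}\big)}{\Gamma\big(1-x+\sigma^{(\alpha)}\big)^2}\;\lambda v_1(\lambda-M_0M_t)^{-1}u_2 .
\end{gather*}
No condition on $M_0M_t$ is needed, and $\delta=0$. In \cite[Section~6]{GIL} a scalar kernel was obtained only for a special family of solutions.
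\end{Remark}

\section{Series representation}\label{sec5}

For a positive integer $L$ consider the finite sets $\cX^\pm_L=\cX^\pm\setminus(\cX^\pm\pm L)$. They consist of the points $\sigma+1,\dots,\sigma+L$ and $\sigma,\dots,\sigma-L+1$, respectively. Replace each $\cC_i^\pm$ by small circles around the points of $\cX_L^\pm$, nested in the same order as before. Denote the resulting kernel by $K_L$ and put $\Delta_L=\det(1-K_L)$. For $\frac12\le q\le1$, define $\Delta(q)$ and $\Delta_L(q)$ in the same way, with $G^\pm_{ij}(x)$ replaced by $q^{(i-j)x}G^\pm_{ij}(x)$.

\begin{Lemma}\label{lemfin}
$\Delta_L(q)$ is the determinant of a finite matrix whose entries are given by residues at $\cX_L^\pm$ of the functions $q^{(i-j)x}G^\pm_{ij}$ times rational functions. In particular, $\Delta_L$ is a polynomial in $z_k^{\pm1}$, $z_k^{\pm\sigma}$ and $\ln z_k$.
\end{Lemma}

\begin{proof}
Let $\mathcal V$ consist of the functions which, on the circles of each type $l$, are given by one rational function vanishing at infinity. This function may have poles of order at most $N(m-l)$ on $\cX_L^+$, of order at most $N(l-1)$ on $\cX_L^-$, and simple poles at the points $a$ with $[a]'=l$. The values on $\cA$ are arbitrary.

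The poles of $G^\pm$ on $\cX_L^\pm$ have order at most $N$, so $K_L$ preserves $\mathcal V$ and acts on it by taking polar parts. For any $s$, the singular part near $\cX_L^+$ of $sK_L$ in type $l$ depends only on the values of $s$ in types greater than $l$. It vanishes for $l=m$. A symmetric statement holds near $\cX_L^-$. By induction on the type, $sK_L^m\in\mathcal V$. The kernel is analytic on compact contours, hence of trace class, and so $\det(1-K_L)=\det(1-K_L|_{\mathcal V})$.
\end{proof}

\begin{Theorem}\label{thmser}
For every solution of the Schlesinger equations normalized by {\rm(N1)} and {\rm(N2)},
\begin{gather}\label{series}
\tau=\operatorname{const}\cdot\prod_{k=1}^nz_k^{\nu_k}\cdot\lim_{L\to\infty}\Delta_L(q_L),\qquad q_L=\exp\big({-}L^{-1/2}\big),
\end{gather}
locally uniformly on $\Omega$. If $\delta<2$, one may take $q_L=1$, and $\Delta_L-\Delta=O(L^{-c})$ for some $c>0$.
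\end{Theorem}

\begin{proof}
Let $L$ be large. The regions $\cD_l^\pm\setminus(\cD_{2m+1-l}^\pm\pm L)$, $l=1,\dots,m$, are nested and meet $\cX^+\cup\cX^-$ exactly in $\cX_L^\pm$. Expand the small circles to the boundaries of these regions, starting with the outermost ones. By Cauchy's theorem, $\Delta_L(q)$ is then the series \eqref{fred} in which each contour $\partial\cD_l^\pm$ is supplemented by a \emph{tail} of the same type. The tail is $\partial\cD_{2m+1-l}^\pm\pm L$ with reversed orientation. The estimates below show that all these integrals converge absolutely.

On the tails put $\xi=\xi_x=\jp{x\mp L}$. There $\jp x\asymp L+\xi$, and $\ee^{-2\pi|\Im x|}$ decays exponentially in $\xi$. We extend the weights of Lemma~\ref{lemdet} to the tails by
\begin{gather*}
\mathsf a_j(x)=\jp x^{\vartheta_j-\beta_j}\xi^{\beta_j},\qquad \mathsf b_j(x)=\xi/\mathsf a_j(x),
\end{gather*}
where the numbers $\beta_j=\beta_j^\pm\in[0,1]$ will be chosen shortly. We still have $\mathsf a_j\lesssim\jp x^{\vartheta_j}$ and $\mathsf b_j\lesssim\jp x^{1-\vartheta_j}$. So \eqref{ab} holds, uniformly in $L$, whenever $|x-y|\gtrsim\jp x+\jp y$.

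This leaves the case where $x$ and $y$ lie on two different tails on the same side. Then $|x-y|\gtrsim\xi_x+\xi_y$. If $\xi_x+\xi_y\ge L$, this is again $\gtrsim\jp x+\jp y$. Otherwise $\jp x\asymp\jp y$, and $\mathsf a_j(x)\mathsf b_j(y)\asymp\xi_x^{\beta_j}\xi_y^{1-\beta_j}\le\xi_x+\xi_y$.

Thus \eqref{ab} and \eqref{Kbound} hold on the enlarged contour. The factors $q^{(i-j)x}$ are bounded on $\Sigma$ and are $O(q^L)$ on the tails, uniformly in $q$. The terms in which no variable lies on a tail add up to $\Delta(q)$. By Hadamard's inequality,
\begin{gather}\label{tail}
|\Delta_L(q)-\Delta(q)|\lesssim q^L\int_{\text{tails}}F\,|\dd x|
\end{gather}
as long as the right side is bounded. The entries with $k(i)\neq k(j)$ contribute an exponentially small amount to this integral. By Lemma~\ref{lemG}, each other entry contributes to $F$ at most a constant times
\begin{gather}\label{dens}
\jp x^{(\vartheta_i-\beta_i-\ell_i)-(\vartheta_j-\beta_j-\ell_j)}\;\xi^{\beta_i-\beta_j-1}\big(\ee^{-2\pi|\Im x|}+\epsilon_{ij}\big).
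\end{gather}

Suppose that $\delta<2$, so that $|\ell_j|<1$. Take the second choice in \eqref{theta} and
\begin{gather*}
\beta_j^\pm=\tfrac12(1-\ell_j)-j\varepsilon\pm j\varepsilon\in(0,1).
\end{gather*}
Then $\vartheta_j-\beta_j^\pm-\ell_j=\mp j\varepsilon$. Since $i>j$ on the right and $i<j$ on the left, the first factor in \eqref{dens} is $\jp x^{-|i-j|\varepsilon}$. If $\epsilon_{ij}=1$, we are on the right and $\beta_i-\beta_j=\frac12(\ell_j-\ell_i)\le0$. Hence the integral in \eqref{tail} is $O(L^{-\varepsilon}\ln L)$, which proves the last assertion.

For arbitrary $\delta$, take the first choice in \eqref{theta} and $\beta_j=\vartheta_j$. The first factor in \eqref{dens} is now $\jp x^{\ell_j-\ell_i}$. If $\epsilon_{ij}=1$, it is at most $1$ and $\beta_i-\beta_j\le-\varepsilon$. So the right side of \eqref{tail} is $O(q^LL^\delta)$, which tends to $0$ for $q=q_L$. Finally, $\Delta(q)\to\Delta$ as $q\to1$ by dominated convergence, and \eqref{series} follows from Theorem~\ref{thmdet}.
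\end{proof}

If all $r_k=1$, only the exponentially small contributions occur in \eqref{tail}. This gives a geometrically convergent expansion for the FST$_N$ system and its multivariate extension, with no genericity assumption. Logarithms come from multiple poles of $G^\pm$.

\begin{Proposition}\label{propsharp}
For every real $\delta\ge2$ there is a normalized system with spread $\delta$ for which $\Delta_L$ does not converge to $\Delta$.
\end{Proposition}

\begin{proof}
Let $N=2$, $n=1$, $z_1=1$. Choose $\theta_1$, $\theta_2$, $\Lambda_1$, $\Lambda_2$ with $\Re(\Lambda_1-\Lambda_2)=\delta$ and with rationally independent imaginary parts. Take $A_1=\diag(\Lambda_1,\Lambda_2)$, and choose $A_0$ with eigenvalues $\theta_1$, $\theta_2$ so that $A_0+A_1$ has eigenvalues $\theta_1+\Lambda_1-1$ and $\theta_2+\Lambda_2+1$. This is a solvable linear condition on $(A_0)_{11}$.

Choose $\Phi$ with $C_1=1$. The traces of $M_0$ and $M_0M_1$ show that the diagonal entries of $M_0$ are $\ee^{2\pi\ii\theta_1}$ and $\ee^{2\pi\ii\theta_2}$, so $M_0$ is triangular. If $(M_0)_{21}$ vanished, $\Phi e_1$ would be $z^{\theta_1}(z-1)^{\Lambda_1}$ times a polynomial vector. That is incompatible with the exponent $\theta_1+\Lambda_1-1$ at infinity. Hence $(M_0)_{21}\neq0=(M_0)_{12}$, and $G^-=1$.

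The exponents of $P_1$ are $\sigma'=\theta_1+\Lambda_1-1$ and $\sigma''=\theta_2$. Thus $\kappa_1=1$, and there is one auxiliary point $a$. The series \eqref{fred} reduces to $\Delta=\int_{\cC_2^+}G_{21}^+(x)(x-a)^{-2}\,\dd x/2\pi\ii$, and by \eqref{G},
\begin{gather*}
\frac{G_{21}^+(x)}{(x-a)^2}=\frac{c\,x^{\Lambda_1-\Lambda_2-2}\big(1+O(x^{-1})\big)}{\sin\pi(x-\sigma')\sin\pi(x-\sigma'')},\qquad c\neq0 .
\end{gather*}
The difference $\Delta-\Delta_L$ is the same integral over $\cC_2^++L$. Therefore
\begin{gather*}
\Delta-\Delta_L=c\,L^{\Lambda_1-\Lambda_2-2}\left(\int_{\cC_2^+}\frac{\dd x/2\pi\ii}{\sin\pi(x-\sigma')\sin\pi(x-\sigma'')}+o(1)\right).
\end{gather*}
By Barnes' first lemma \cite[\S14.52]{WW}, the integral is $\pm\pi^{-2}\Gamma(1+\sigma'-\sigma'')\Gamma(1+\sigma''-\sigma')\neq0$.
\end{proof}

\section{Factorized form for generic monodromy}\label{sec6}

We now assume the following.
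\begin{itemize}
\item[(G)] Each of $P_1,\dots,P_{m-1}$ has $N$ distinct eigenvalues, none of which is an eigenvalue of any other $P_i$, $0\le i\le m$.
\end{itemize}
This does not restrict the ranks $r_k$. Indeed, suppose that no product $R=R_{i+1}\cdots R_j$ with $i<j$ equals $1$. Then (G) holds for generic $M_0$. The reason is that the characteristic polynomial of a generic matrix $P$ is irreducible, so a common eigenvalue of $P$ and $PR$ would force $\Tr P\equiv\Tr PR$.

Under (G) we choose the exponents so that all $\kappa_j=0$ and $\cA=\varnothing$. Then $\nu_k$ is the familiar exponent $\frac12\big(\sum_\alpha(\sigma_{m_k}^{(\alpha)})^2-\sum_\alpha(\sigma_{m_{k-1}}^{(\alpha)})^2-\Tr A_k^2\big)$. Put
\begin{gather*}
t_j=\exp\big(\zeta_{k(j)}-\zeta_{k(j+1)}\big),\qquad j=1,\dots,m-1,
\end{gather*}
so that $t_j=1$ when $j$ and $j+1$ belong to the same pole. For $x\in\sigma_j^{(\alpha)}+\Zb$ let $\Pi_j(x)$ be the spectral projector of $P_j$ for the eigenvalue $\ee^{2\pi\ii x}$. Define
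\begin{gather*}
w_j^+(x)=\frac{v_{j+1}\Pi_j(x)u_j}{2\pi\,\ee^{\pi\ii\Lambda_j}}\;t_j^{x}\prod_{\alpha=1}^N\frac{\Gamma\big(x-\sigma_{j-1}^{(\alpha)}\big)\Gamma\big(x-\sigma_{j+1}^{(\alpha)}\big)}{\Gamma\big(x-\sigma_j^{(\alpha)}\big)^2},\\
w_j^-(x)=\frac{v_j\Pi_j(x)u_{j+1}}{2\pi\,\ee^{\pi\ii\Lambda_{j+1}}}\;t_j^{-x}\prod_{\alpha=1}^N\frac{\Gamma\big(1-x+\sigma_{j-1}^{(\alpha)}\big)\Gamma\big(1-x+\sigma_{j+1}^{(\alpha)}\big)}{\Gamma\big(1-x+\sigma_j^{(\alpha)}\big)^2}.
\end{gather*}
A \emph{configuration of level $j$} is a pair of sets of equal cardinality,
\begin{gather*}
\mathsf p_j\subset\big\{\sigma_j^{(\alpha)}+l\colon 1\le\alpha\le N,\ 1\le l\le L\big\},\qquad \mathsf h_j\subset\big\{\sigma_j^{(\alpha)}-l\colon 1\le\alpha\le N,\ 0\le l<L\big\}.
\end{gather*}
These are the particles and holes of an $N$-tuple of Maya diagrams of total charge zero. We put $\varsigma(x)=1$ for particles and $\varsigma(x)=-1$ for holes.

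\begin{Theorem}\label{thmgen}
Under {\rm(G)}, the finite sums in Theorem~{\rm\ref{thmser}} are
\begin{gather}
\Delta_L=\sum_{\{\mathsf p_j,\mathsf h_j\}}\ \prod_{j=1}^{m-1}\Bigg[\bigg(\det_{p\in\mathsf p_j,\,h\in\mathsf h_j}\frac1{p-h}\bigg)^2\prod_{p\in\mathsf p_j}w_j^+(p)\prod_{h\in\mathsf h_j}w_j^-(h)\Bigg]\nonumber\\
\hphantom{\Delta_L=\sum_{\{\mathsf p_j,\mathsf h_j\}}}{}\times\prod_{j=1}^{m-2}\ \prod_{x\in\mathsf p_{j+1}\cup\mathsf h_{j+1}}\ \prod_{y\in\mathsf p_j\cup\mathsf h_j}(x-y)^{-\varsigma(x)\varsigma(y)},\label{nek}
\end{gather}
where the sum runs over the configurations of all levels $j=1,\dots,m-1$. The sum $\Delta_L(q)$ is obtained by replacing each $t_j$ with $qt_j$.
\end{Theorem}

\begin{proof}
The factor $q$ only conjugates $G^\pm$ by a diagonal entire matrix, so we may take $q=1$.

We first note that $\Delta_L$ is unchanged if $G^+$ is replaced by $G^+H$, where $H$ is lower unipotent and holomorphic in the small discs. Let $K_H$ be the kernel \eqref{K} built from $H$ on the circles around $\cX_L^+$, with all other rows zero. In the product $K_LK_H$, the integral over a circle vanishes unless the first argument $x$ lies inside it, and then it equals the residue at $x$. For $x$ of type $i$ near $\cX_L^+$ and $[y]=l$ this gives
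\begin{gather*}
(K_LK_H)(x,y)=-\sum_{i>j>l}\frac{G^+_{ij}(x)H_{jl}(x)}{x-y},
\end{gather*}
and the other rows vanish. So the kernel built from $G^+H$ is $1-(1-K_L)(1-K_H)$. Since $K_H$ strictly lowers the type, $\det(1-K_H)=1$. The same argument applies to $G^-$.

Let $x_0$ be a possible particle position of level $j$, and let $\lambda_0=\ee^{2\pi\ii x_0}$. By \eqref{G}, only row $j+1$ of $G^+$ is singular at $x_0$. Its residue has entries
\begin{gather*}
\frac{\gamma_l^+}{\gamma_{j+1}^+}\,\frac{v_{j+1}\Pi_j(x_0)P_{l-1}u_l}{2\pi\ii\lambda_0},\qquad l\le j .
\end{gather*}
Put $\psi=v_j\rho_{j-1}(\lambda_0)$. Since $d_j(\lambda_0)=0$, \eqref{dj} shows that $\psi P_j=\lambda_0\psi$ and $\psi P_{j-1}u_j=1$. Hence row $j$ of $G^+(x_0)$ has entries $(\gamma_l^+/\gamma_j^+)\psi P_{l-1}u_l$ for all $l\le j$. The eigenvalue is simple, so $v_{j+1}\Pi_j(x_0)$ is a multiple of $\psi$. The residue of row $j+1$ is therefore proportional to row $j$, which means that
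\begin{gather*}
G^+=\left(1+\frac{c(x_0)\,e_{j+1}e_j^T}{x-x_0}\right)H,\qquad c(x_0)=\Res_{x_0}G^+_{j+1,j},
\end{gather*}
with $H$ holomorphic and lower unipotent.

At a hole position of level $j$, only row $j$ of $G^-$ is singular. Here $\psi=v_{j+1}\rho_{j+1}(\lambda_0)$ satisfies $\psi P_j=\lambda_0\psi$ and $-\lambda_0\psi u_{j+1}=1$, by \eqref{dj} and $d_{j+1}^{-1}(\lambda_0)=0$. The same reasoning gives the factorization with $e_je_{j+1}^T$ and $c(x_0)=\Res_{x_0}G^-_{j,j+1}$. At the remaining points of $\cX_L^\pm$ the matrix $G^\pm$ is holomorphic. From \eqref{gamma} and $\Pi_j(x_0)P_{j-1}u_j=\lambda_0\ee^{-2\pi\ii\Lambda_j}\Pi_j(x_0)u_j$ we find
\begin{gather*}
c(p)\,c(h)=w_j^+(p)\,w_j^-(h)
\end{gather*}
for any particle $p$ and hole $h$ of level $j$.

Discard the factors $H$. Each integral in \eqref{fred} is now a simple residue. So $\Delta_L=\det(1-\mathsf k)$, where $\mathsf k$ is the finite matrix with entries $\mathsf k(x,y)=c(x)/(x-y)$ if $[x]'=[y]$ and $0$ otherwise. The labels $([x],[x]')$ are $(j+1,j)$ for particles and $(j,j+1)$ for holes of level $j$.

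Expand $\det(1-\mathsf k)$ in principal minors. The rows $\mathsf h_{l-1}\cup\mathsf p_l$ have nonzero entries only in the columns $\mathsf p_{l-1}\cup\mathsf h_l$. By induction on $l$, a minor vanishes unless $|\mathsf p_l|=|\mathsf h_l|$ for all $l$; in particular its size is even. Exchange the particle and hole columns at each level, at the cost of the sign $\prod_j(-1)^{|\mathsf p_j|}$. Apart from the factors $c(x)$, the minor becomes block diagonal with Cauchy blocks. By Cauchy's formula, the determinant of the $l$th block is
\begin{gather*}
\det_{\mathsf h_{l-1},\mathsf p_{l-1}}\frac1{h-p}\cdot\det_{\mathsf p_l,\mathsf h_l}\frac1{p-h}\cdot\prod_{x\in\mathsf p_l\cup\mathsf h_l}\ \prod_{y\in\mathsf p_{l-1}\cup\mathsf h_{l-1}}(x-y)^{-\varsigma(x)\varsigma(y)} .
\end{gather*}
Replacing $h-p$ by $p-h$ in the first factor cancels the sign, and \eqref{nek} follows.
\end{proof}

\begin{Remark}
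The terms of \eqref{nek} are those of a semi-degenerate system with $m$ finite nonzero poles and monodromies $R_1,\dots,R_m$. When all $r_k=1$, we recover a series of the form obtained in \cite{GIL} and identified there with the dual Nekrasov function of a linear quiver. In general the same series is evaluated at $t_j=1$ for $m-n$ of the couplings. Theorem~\ref{thmser} shows that for $\delta<2$ it converges there, provided that it is summed in the order prescribed by $L$.
\end{Remark}

\begin{Remark}
Let $\delta<2$, and for $1\le k<n$ let $\boldsymbol w_k\in\Zb^N$ be the vector of charges of the Maya diagrams of level $m_k$. Conjugate all $u_jv_j$ with $j>m_k$ by a matrix commuting with $P_{m_k}$. This preserves \eqref{orth}, and hence the estimates of Section~\ref{sec5}, locally uniformly in the conjugating matrix. It multiplies each term of \eqref{nek} by the monomial with exponents $\boldsymbol w_k$ in the eigenvalues of that matrix. Cauchy's formula in these eigenvalues and in $z_k/z_{k+1}$ therefore gives
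\begin{gather*}
\Delta=\sum_{\boldsymbol w_1,\dots,\boldsymbol w_{n-1}}\ \prod_{k=1}^{n-1}\Big(\frac{z_k}{z_{k+1}}\Big)^{\sigma_{m_k}\cdot\boldsymbol w_k}\,\mathcal F_{\boldsymbol w}\Big(\frac{z_1}{z_2},\dots,\frac{z_{n-1}}{z_n}\Big).
\end{gather*}
Each $\mathcal F_{\boldsymbol w}$ is holomorphic in the unit polydisc, and its Taylor coefficients are the limits of the corresponding coefficients of \eqref{nek}. This is an expansion of the shape proposed in \cite{Gav}, with explicit coefficients.
\end{Remark}

\end{document}
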